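# Lossy Beyond Diagonal Reconfigurable Intelligent Surfaces: A Square-Root Loss Law and How to Break It With Polynomial Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyond diagonal reconfigurable intelligent surface (BD-RIS) architectures are usually designed as graphs of lossless tunable components. Real components dissipate power, and it is not known how much an optimal architecture must lose. We study this question for $N$ elements, $D$ streams, and components with quality factor $Q$. We prove that every graph architecture loses at least a fraction of order $\min\{1,\sqrt D/(Q\ln N)\}$ of the power. A new architecture, expander-connected RIS, loses only $O(\sqrt D/Q)$ with $O(ND)$ components. We then show that internal nodes break this square-root law. For every $\varepsilon>0$, a passive reciprocal circuit with $N\,\mathrm{poly}(D)$ lossy tunable components and ideal fixed parts reproduces the lossless fully-connected RIS on every channel, up to a uniform attenuation of $O(D^\varepsilon/Q)$ dB. The key is a new interferometer: every $d\times d$ unitary matrix is realized exactly by $O(d^\varepsilon)$ layers of phase shifters on $\mathrm{poly}(d)$ modes.

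## I. Introduction

A reconfigurable intelligent surface (RIS) shapes a wireless channel through the tunable circuit behind its elements. In a BD-RIS, this circuit also couples the elements, which improves performance and raises circuit complexity [1].

Nerini, Shen, Li, and Clerckx [2] modeled BD-RIS architectures as graphs and showed that trees are the least complex optimal architectures for one stream. Later work found the single-stream Pareto frontier [3], optimal graphs with $O(ND)$ components for $D$ streams [4], and planar designs [5]. These results assume lossless components. Simulations in [6] show that losses can reverse the ranking of architectures. Lossy architectures have since been designed by learning [7], and bounds have been computed for given hardware [8]. These works do not determine the loss of the best architecture.

The same question arises for programmable interferometers. The standard meshes [9], [10] use order $d$ tunable layers for $d$ ports. With $d^2$ phase shifters whose loss is proportional to their phase, Hamerly *et al.* [11] obtain a loss of order $\sqrt d$ and a matching bound.

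Once auxiliary modes are allowed, counting tunable layers becomes a version of the unitary synthesis problem [12], where $k$ qubits correspond to $2^k$ physical modes. Rosenthal [13] obtained about $\sqrt d$ queries. OpenAI [14] recently reached polylogarithmically many queries at constant error, and Berry *et al.* [15] reduced this to $O(\log d)$ queries on $\tilde O(\log^2 d)$ qubits. Three queries suffice on $\tilde O(d)$ qubits [16]. As wave circuits, the constructions of [14]–[16] have superpolynomial size. We know of no earlier polynomial-size circuit whose loss exponent is below $1/2$.

This paper makes four contributions.

*First*, we prove a loss bound for every passive reconfigurable network. It gives the square-root law for graphs and shows that a better exponent requires polynomially many internal nodes per element.

*Second*, we propose expander-connected RIS, which meets the bound for graphs within a factor $O(\ln N)$ using $O(ND)$ components.

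*Third*, we construct exact universal interferometers of polynomial size with $O(d^\varepsilon)$ tunable layers. We borrow from [14] the strategy of shrinking the dimension by one call to a bank of smaller matrices, placed between simple encodings. The step proved here is exact and works on blocks, so that it multiplies the hardware by a factor independent of the block size. This is what yields polynomial size.

*Fourth*, we turn these interferometers into a reciprocal architecture, layered RIS, whose complexity is linear in $N$ and whose loss does not depend on $N$.

*Organization*: Section II gives the model, and Section III states the main results. Section IV constructs layered RIS. Section V compares the architectures, and Section VI concludes.

*Notation*: $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius norms, $A^+$ is the pseudo-inverse, and $\jmath=\sqrt{-1}$. A contraction satisfies $\|X\|\le1$, and an isometry satisfies $X^HX=I$. The set of complex $a\times b$ contractions is $\mathcal K_{a,b}$, and $\mathcal K_a=\mathcal K_{a,a}$. Positive absolute constants $c,C$ may change between occurrences, and $C_\varepsilon$ depends only on $\varepsilon$.

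## II. Lossy BD-RIS Modeling

### A. Tunable Components

Admittances are normalized to the reference admittance. A component with quality factor $Q\ge1$ has admittance
$$y_k=g_k\frac{1-\gamma_k}{1+\gamma_k},\qquad |\gamma_k|\le r=\frac{Q-1}{Q+1},\tag{1}$$
where $\gamma_k$ is tunable and the scale $g_k>0$ is fixed by the designer. Thus $y_k/g_k$ lies in the disc with diameter $[1/Q,Q]$, and
$$g_k/Q\le\Re y_k\le|y_k|\le Qg_k,\qquad |y_k|\le Q\,\Re y_k.\tag{2}$$
This figure of merit is in the spirit of [17].

After a fixed susceptance is removed, any compact set of strictly lossy admittances lies in such a disc. Our converse therefore covers the varactors of [6]. Our constructions use the circle $|\gamma_k|=r$ and assume that all of it is available.

### B. Reconfigurable Network

An architecture has $n\ge N$ nodes, of which the first $N$ are connected to the RIS elements. Its circuit complexity is the number $K\ge1$ of tunable components. Its nodal admittance matrix is
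$$Y=Y_0+\sum_{k=1}^K y_k a_ka_k^T,\tag{3}$$
where $Y_0$ is fixed with $Y_0+Y_0^H\succeq0$, and $a_k\in\mathbb R^n$ is fixed. A component between two nodes has $a_k=e_i-e_j$, and a grounded component has $a_k=e_i$. Other vectors describe transformer couplings. A *graph architecture*, as in [2], has $n=N$ and at most one component per node and per pair of nodes.

Let $J=[I_N\ \ 0]^T$. The scattering matrix $\Theta$ is defined by
$$(JJ^T+Y)v=2Jx,\qquad \Theta x=J^Tv-x.\tag{4}$$
The matrix $JJ^T+Y$ and its adjoint both have as kernel the common kernel of $J^T$, $Y_0$, and all $a_k^T$. Hence $\Theta$ is well defined and holomorphic in $\gamma$ for $|\gamma_k|<1$. It is a contraction, since
$$\|x\|^2-\|\Theta x\|^2=\Re\{v^HYv\}.\tag{5}$$

### C. Efficiency

The end-to-end channel is $H_{RI}\Theta H_{IT}$. To measure average performance, let $H_{IT}$ and $H_{RI}^H$ be independent $N\times D$ matrices with i.i.d. Rayleigh fading entries. Let $U$ and $V$ be their respective isometric polar factors. Define
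$$\rho_Q=\max_\gamma\frac{\|V^H\Theta U\|_F}{\sqrt D},\qquad \eta=\mathrm E[\rho_Q^2].$$
The efficiency $\eta$ is the mean fraction of the incident power delivered to the receiver's subspace. A lossless fully-connected RIS has $\eta=1$; see [18] or Appendix B. By the arithmetic–geometric mean and Jensen inequalities, the average high-SNR rate loss is at least $D\log_2(1/\eta)$ bits.

## III. BD-RIS Architecture Design Under Losses

### A. A Limit for Every Architecture

**Theorem 1.** *Let $Q_*=\sqrt{ND/n}\,/\ln(n+K)$. Every architecture of the form (3) satisfies*
$$\eta\le\frac{2D}{N}+C\frac{Q}{Q_*}.\tag{6}$$
*If $N\ge4D$, it also satisfies*
$$1-\eta\ge c\min\Big\{1,\frac{1+Q_*}{Q}\Big\}.\tag{7}$$

*Proof:* See Appendix A. ∎

Every graph architecture has $Q_*\ge c\sqrt D/\ln N$. Thus, for $N\gg D$, no graph serves much more than $Q^2\ln^2N$ streams efficiently, however many edges it has.

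### B. Expander-Connected RIS

Let $C_0$ be a large absolute integer and $N\ge C_0D$. Divide the elements into $M$ groups with sizes between $C_0D$ and $2C_0D$. Bounded-degree expanders [20] provide a symmetric stochastic $M\times M$ matrix $\Lambda$ with at most $C$ nonzero entries per row and
$$\|\Lambda-\mathbf 1\mathbf 1^T/M\|\le1-c.$$
Connect two elements if they share a group or if their groups $a,b$ satisfy $\Lambda_{ab}>0$. Give these components the scale $g_k=1/\sqrt D$. Ground each element through a component with scale $g_k=\sqrt D$.

**Proposition 1.** *Expander-connected RIS has $K\le CND$ and $1-\eta\le C\sqrt D/Q$.*

*Proof:* See Appendix B, which also gives the configuration in closed form. ∎

### C. Layered RIS

A *layered circuit* of width $W$ and depth $L$ has transfer matrix
$$G=V_LZ_LV_{L-1}\cdots V_1Z_1V_0.\tag{8}$$
Here the $V_i$ are fixed $W\times W$ unitary matrices and the $Z_i$ are tunable diagonal unitary matrices. We write $\mathcal X\prec(W,L)$ if one such circuit can be tuned to have any member of the set $\mathcal X$ as its upper-left block.

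**Theorem 2.** *For every $\varepsilon\in(0,1)$ and $d\ge2$,*
$$\mathcal K_d\prec\big(C_\varepsilon d^{A(\varepsilon)},\,C_\varepsilon d^{\varepsilon}\big),\qquad A(\varepsilon)=C\varepsilon^{-2}\ln^2(2/\varepsilon).$$
*Moreover, $\mathcal K_d\prec(e^{C\ln^3d},\,C\ln^3d)$.*

In the language of [12], every $k$-qubit unitary is implemented exactly with $O_\varepsilon(k)$ qubits and $O_\varepsilon(2^{\varepsilon k})$ queries to a diagonal phase oracle. For BD-RIS, Theorem 2 has the following consequence.

**Theorem 3.** *For every $\varepsilon\in(0,1)$ and $D\le N$, there is a reciprocal architecture of the form (3), and an integer $L$, with*
$$n,K\le C_\varepsilon ND^{CA(\varepsilon)},\qquad L\le C_\varepsilon D^\varepsilon,$$
*that has the following property. For every symmetric contraction $\Theta_0$ and every $H_{IT}$ of rank at most $D$, some configuration gives*
$$\Theta H_{IT}=r^{2L}\,\Theta_0H_{IT}.\tag{9}$$
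*The same holds with $n,K\le Ne^{C\ln^3(2D)}$ and $L\le C\ln^3(2D)$.*

Identity (9) makes no assumption on fading or on the number of receivers. Without a direct link, any rates achieved by a lossless fully-connected RIS are achieved by layered RIS with $r^{-4L}$ times the transmit power. For $Q\ge2$, this costs $O(L/Q)$ dB.

## IV. Construction and Optimization of Layered RIS

### A. Composition Rules

Width and depth can be increased by padding. Adjoints and fixed submatrices have the same cost as the original set. The following rules are standard for block encodings [21], and rule (d) is oblivious amplitude amplification [22].

**Lemma 1.**

- (a) *A fixed $a\times b$ contraction has cost $(a+b,0)$.*
- (b) *If $\mathcal X_i\prec(W_i,L_i)$, then direct sums have cost $(\sum W_i,\max L_i)$ and products have cost $(\sum W_i,\sum L_i)$. Convex combinations with fixed weights have cost $(C\sum W_i,\max L_i)$.*
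- (c) *Let $a\ge b$ and $0<\alpha\le1$. If $\alpha$ times the set of $a\times b$ isometries has cost $(W,L)$, then $\alpha\mathcal K_{a,b}\prec(CW,L)$.*
- (d) *Under the same hypothesis, $\mathcal K_{a,b}\prec(CW,4L/\alpha)$.*
- (e) *If $\mathcal K_{2b}\prec(W,L)$ and $p\ge2$, then $\mathcal K_{pb,b}\prec(2pW,\lceil\log_2p\rceil L)$.*
- (f) *$\mathcal K_d\prec(Cd,Cd)$.*

*Proof:* See Appendix C. ∎

### B. Dimension Reduction

The next result removes a fraction $1/q$ of the dimension while losing only $O(1/q^2)$ in amplitude.

**Proposition 2.** *Let $q\ge2$ and $b\ge1$ be powers of two, let $m\ge1$, and set $d=qmb$ and $d'=(q-1)mb$. If $\alpha\mathcal K_{d'}\prec(W,L)$ and $\mathcal K_{d',b}\prec(W',L')$, then*
$$\frac{\alpha}{1+20/q^2}\,\mathcal K_d\prec\big(Cq^3m^2(W+W'),\ L+2L'\big).$$

*Proof:* See Appendix D. ∎

Two features matter: $L$ has coefficient one, and the width factor does not depend on $b$.

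### C. Proof of Theorem 2

Fix an integer $\lambda\ge2$ and a power of two $q$ with $\lambda\le q<2\lambda$. Let $b$ be a power of two, and suppose that $\mathcal K_{q^2b}\prec(W,L_1)$ and $\mathcal K_{2b}\prec(W,L_2)$. We claim that
$$\mathcal K_{2^\lambda q^2b}\prec\big(2^{C\lambda^3}W,\ C(L_1+\lambda^3L_2)\big).\tag{10}$$

Set $m_0=2^\lambda q$ and $m_{i+1}=m_i-\lfloor m_i/q\rfloor$, stopping at the first $m_S\le q$. Before stopping, $m_{i+1}\le(1-1/(2q))m_i$. Hence $S\le2q\lambda\le4\lambda^2$. Since $(q-1)m_i\le2^{3\lambda}$, Lemma 1(e) gives
$$\mathcal K_{(q-1)m_ib,\,b}\prec(2^{3\lambda+1}W,\ 3\lambda L_2).$$

We also have $(q-1)m_i\le qm_{i+1}$, so we can apply Proposition 2 for $i=S-1,\dots,0$ in turn. Each application multiplies the width bound by at most $2^{C\lambda}$ and adds at most $6\lambda L_2$ layers. The final amplitude is
$$(1+20/q^2)^{-S}\ge e^{-40}.$$
Lemma 1(d) restores it to one, which proves (10).

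Start with $b=1$. By Lemma 1(f), we may take $W,L_1\le Cq^2$ and $L_2\le C$. Then (10) gives cost $(2^{C\lambda^3},C\lambda^3)$ for size $2^\lambda q^2$. Repeating with $b=2^\lambda,2^{2\lambda},\dots$ and $L_2=L_1$ gives
$$\mathcal K_d\prec\big(2^{C\lambda^3p},\,(C\lambda^3)^p\big),\qquad p=\lceil(\log_2d)/\lambda\rceil.$$

For the first statement, choose $\lambda=O(\varepsilon^{-1}\ln(2/\varepsilon))$ with $\log_2(C\lambda^3)\le\varepsilon\lambda$. For the second, choose $\lambda=\max\{2,\lceil\log_2d\rceil\}$. ∎

### D. Proof of Theorem 3

The following lemma removes the dependence of the depth on $N$.

**Lemma 2.** *If $\mathcal K_{d^2}\prec(W,L)$, then $\mathcal K_{N,d}\prec(C\lceil N/d^2\rceil W,\,CL)$.*

*Proof:* See Appendix E. ∎

Apply Lemma 2 with $d=2D$, using Theorem 2 with $\varepsilon/2$. We obtain a circuit for $\mathcal K_{N,2D}$ whose depth $L$ and size $WL$ obey the bounds of Theorem 3. The second statement of Theorem 2 gives the alternative bounds.

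*1) Target matrix.* Let $\Pi$ be the orthogonal projection onto the span of the columns of $H_{IT}$ and $\overline{\Theta_0H_{IT}}$. Then $\Theta_1=\Pi^T\Theta_0\Pi$ is a symmetric contraction of rank at most $2D$, and $\Theta_1H_{IT}=\Theta_0H_{IT}$. Its Takagi factorization gives $\Theta_1=XX^T$ with $X\in\mathcal K_{N,2D}$. Tune the circuit to $X$.

*2) Hardware.* Implement each $V_i$ in (8) as the lossless reciprocal network with scattering matrix $\left[\begin{smallmatrix}0&V_i^T\\V_i&0\end{smallmatrix}\right]$. Implement a phase $z$ by a $180^\circ$ hybrid terminated in two components with $\gamma=\pm rz$. The resulting two-port has scattering matrix $\left[\begin{smallmatrix}0&rz\\rz&0\end{smallmatrix}\right]$. Thus $K=2WL$, and the physical transfer matrix is $r^LG$.

Connect the first $N$ outputs to the RIS elements, leave the first $2D$ inputs open, and terminate the other ports in matched loads. An incident wave passes through $r^LX^T$, is reflected, and returns through $r^LX$. Hence $\Theta=r^{2L}XX^T$, which gives (9).

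*3) Nodal form.* The fixed part is a passive reciprocal $(N+K)$-port whose scattering matrix $S$ has a zero element-to-element block. Let $R=\mathrm{diag}(I_N,\zeta I_K)$. The polynomial $\det(I+RSR)$ equals one at $\zeta=0$, so it is nonzero for some $|\zeta|=1$. This shift of reference planes only rotates the $\gamma_k$. After the shift, the fixed part has an admittance matrix $Y_0$. The circuit then has the form (3), with $n=N+K$ and all components grounded. ∎

## V. Performance Evaluation

For $N\ge C_0D$, (9) gives $\eta\ge r^{4L}\ge1-8L/Q$. The table collects the proved bounds in this range.

| Architecture | Tunable components | Lost fraction $1-\eta$ |
|---|---|---|
| Any graph | any | $\Omega(\min\{1,\sqrt D/(Q\ln N)\})$ |
| Expander-connected | $O(ND)$ | $O(\sqrt D/Q)$ |
| Layered | $O_\varepsilon(ND^{CA(\varepsilon)})$ | $O_\varepsilon(D^\varepsilon/Q)$ |
| Layered | $Ne^{O(\ln^3(2D))}$ | $O(\ln^3(2D)/Q)$ |
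| Any network | any | $\Omega(1/Q)$ |

**Corollary 1.** *Fix $a>1$ and $0<\beta<1/2$. Let $N=\lceil D^a\rceil$, $Q=D^\beta$, and $D\to\infty$. Then every graph architecture has $\eta\to0$, while a layered RIS of polynomial complexity has $\eta\to1$. Any polynomial-size architecture with $\eta\ge1/2$ needs $\Omega(ND^{1-2\beta}/\ln^2D)$ nodes.*

*Proof:* The first and last claims follow from (6). The second follows from Theorem 3 with $\varepsilon<\beta$. ∎

## VI. Conclusion

With lossy components, the best graph architectures lose a fraction of order $\min\{1,\sqrt D/Q\}$ of the power, up to a logarithmic factor, and $O(ND)$ components attain this order. Internal nodes reduce the exponent $1/2$ to any positive number at polynomial cost. The same construction gives universal interferometers of polynomial size with $O(d^\varepsilon)$ tunable layers.

Layered RIS is an asymptotic construction. Its constants are very large, and it assumes narrowband operation and ideal fixed parts. Two questions remain open: the least possible exponent $A(\varepsilon)$, and whether polynomial size allows polylogarithmic loss.

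## Appendix

### A. Proof of Theorem 1

We may assume $N\ge3$.

*1) Sparsification.* Fix $t\in(0,1]$ and let $s=C(Q^2/t^2+\ln n)$ with $C$ large. We construct a fixed family $\mathcal F$ of contractions with
$$\ln|\mathcal F|\le Cns\ln(2KQ/t)\tag{11}$$
such that, for every configuration and every $N\times D$ isometry $U$, some $\Theta'\in\mathcal F$ satisfies
$$\|(\Theta-\Theta')U\|_F\le t\sqrt D.\tag{12}$$

We sample components by effective resistance, as in [19]. Let
$$G=JJ^T+\sum_k\Re y_k\,a_ka_k^T,$$
with inverses taken on its range. The numbers $p_k=\Re y_k\,a_k^TG^{-1}a_k$ have sum at most $n$. Let $v$ solve (4) with $x=U$. Then
$$\|G^{1/2}v\|_F^2\le2\Re\,\mathrm{tr}(v^HJU)\le2\sqrt D\,\|G^{1/2}v\|_F,$$
so $\|G^{1/2}v\|_F\le2\sqrt D$.

Independently for each $k$, set $\hat y_k=y_k/\pi_k$ with probability $\pi_k=\min\{1,s(p_k+1/K)\}$, and set $\hat y_k=0$ otherwise. Define $\hat Y$ and $\hat G$ accordingly. Each of the following events has probability at least $3/4$.

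(i) At most $4s(n+1)$ components are kept. This is Markov's inequality.

(ii) $G/2\preceq\hat G\preceq2G$. Indeed, $G^{-1/2}(\hat G-G)G^{-1/2}$ is a sum of independent centered Hermitian matrices of norm at most $1/s$, with total variance at most $1/s$. By the matrix Bernstein inequality [24], its norm exceeds $1/2$ with probability at most $2ne^{-s/10}$.

(iii) $\|G^{-1/2}(\hat Y-Y)v\|_F\le4Q\sqrt{D/s}$. This follows from Markov's inequality, since by (2) the expected square is
$$\sum_k(\pi_k^{-1}-1)|y_k|^2\,a_k^TG^{-1}a_k\,\|a_k^Tv\|^2\le\frac{Q^2}{s}\sum_k\Re y_k\|a_k^Tv\|^2\le\frac{4Q^2D}{s}.$$

Fix an outcome satisfying all three events. Let $\tau=t/32$, and round each kept $\hat y_k$ to the nearest point $y_k'$ of the grid $(\tau g_k/Q)(\mathbb Z+\jmath\mathbb Z)$. By (2), $|y_k'-\hat y_k|\le\tau\Re\hat y_k$. The rounded network therefore has $G'\succeq G/4$. By Cauchy–Schwarz, it also satisfies
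$$\|G^{-1/2}(Y'-\hat Y)G^{-1/2}\|\le2\tau.$$

Let $v'$ be its voltage matrix and $e=v'-v$. Then $(JJ^T+Y')e=(Y-Y')v$. Taking the real part of the inner product with $e$ gives
$$\|J^Te\|_F\le\|G^{1/2}e\|_F\le4\|G^{-1/2}(Y-Y')v\|_F\le16\Big(\frac{Q}{\sqrt s}+\tau\Big)\sqrt D\le t\sqrt D.$$
This is (12).

Each kept $y_k'$ has positive real part and modulus at most $2KQg_k$, so it takes at most $(CKQ^2/t)^2$ values. Let $\mathcal F$ consist of the scattering matrices of all networks with at most $4s(n+1)$ such components. Counting them gives (11).

*2) Concentration.* Fix $U$ and $\Theta'\in\mathcal F$. The function $V\mapsto\|V^H\Theta'U\|_F$ is 1-Lipschitz, and its second moment is at most $D^2/N$. By concentration on the unitary group [25, Thm. 5.17], it exceeds its mean by $x$ with probability at most $e^{-cNx^2}$. A union bound and (12) give
$$\sqrt\eta\le\sqrt{D/N}+t+C\sqrt{\frac{1+\ln|\mathcal F|}{ND}}.$$

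Inequality (6) is trivial for $Q>Q_*$. Otherwise, take $t=\sqrt{Q/Q_*}$. Then $1\le Q/t\le Q_*\le n$, and (11) gives
$$1+\ln|\mathcal F|\le CnQQ_*\ln^2(n+K)=CNDt^2.$$
Thus $\sqrt\eta\le\sqrt{D/N}+Ct$, which proves (6).

*3) Comparison of quality factors.* Let $1\le Q'<Q$, with corresponding radii $r'<r$. Let $\gamma$ attain $\rho_Q$. Choose $\Psi$ with $\|\Psi\|_F=1$ and $\Re\,\mathrm{tr}(\Psi^HV^H\Theta(\gamma)U)=\rho_Q\sqrt D$. The function
$$h(\zeta)=1-D^{-1/2}\,\Re\,\mathrm{tr}\big(\Psi^HV^H\Theta(\zeta\gamma/r)U\big)$$
is nonnegative and harmonic for $|\zeta|<1$. Harnack's inequality gives
$$1-\rho_{Q'}\le h(r')\le\frac{(1+r)(1-r')}{(1-r)(1+r')}\,h(r)=\frac{Q}{Q'}(1-\rho_Q).$$
The resulting comparison is trivially true for $Q'=Q$ as well.

Take $Q'=\min\{Q,\max\{1,Q_*/(4C)\}\}$, with $C$ from (6). For $N\ge4D$, the efficiency at $Q'$ is at most $3/4$. This follows from (6) if $Q'>1$. If $Q'=1$, the network is fixed and its efficiency is at most $D/N$. Hence
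$$1-\eta\ge1-\mathrm E[\rho_Q]\ge(1-\sqrt3/2)\,Q'/Q,$$
which proves (7). ∎

### B. Proof of Proposition 1

*1) Lossless solution.* Take a singular value decomposition $U^TV=P\Sigma R^H$ and set $V'=VRP^T$. Then $U^TV'=P\Sigma P^T$ is symmetric. As in [2], a real symmetric susceptance matrix $B$ gives $\Theta_0U=V'$ exactly when $Bv=w$, where
$$v=U+V',\qquad w=-\jmath(U-V').$$
Write this as $BX=Z$, with $X=[\Re v,\Im v]$ and $Z=[\Re w,\Im w]$. Since $v^Tw$ is symmetric and $v^Hw$ is Hermitian, $X^TZ$ is symmetric.

Let $X_a,Z_a$ be the rows belonging to group $a$. Step 2 shows that $X_a$ has full column rank almost surely. The antisymmetric matrices $\Omega_a=X_a^TZ_a-Z_a^TX_a$ sum to zero. Define
$$\Psi=\sum_{t\ge0}\Lambda^t\Omega,\qquad F_{ab}=\Lambda_{ab}(\Psi_a-\Psi_b),$$
where $\Lambda$ acts on the group index. Then $\sum_bF_{ab}=\Omega_a$ and $F_{ab}^T=F_{ba}$. For $a\ne b$, set
$$B_{ab}=\tfrac12(X_a^+)^TF_{ab}X_b^+.$$
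The remaining right-hand side in group $a$ is $Z_a'=Z_a-\frac12(X_a^+)^T\Omega_a$, and $X_a^TZ_a'$ is symmetric. Therefore
$$B_{aa}=Z_a'X_a^++(Z_a'X_a^+)^T-(X_a^+)^TX_a^TZ_a'X_a^+$$
completes a symmetric solution of $BX=Z$ supported on the graph.

*2) Size of the solution.* Let $\Xi=[\Re U,\Im U,\Re V,\Im V]$, and let
$$\kappa_a=\max\{\sqrt M\|\Xi_a\|,\ \|\Xi_a^+\|/\sqrt M\}\ge1.$$
The real and imaginary parts of the channels form an $N\times4D$ Gaussian matrix $\mathcal G$. We have $\Xi=\mathcal GR_0$, where the singular values of $R_0^{-1}$ lie between $\sqrt2\sigma_{\min}(\mathcal G)$ and $\sqrt2\sigma_{\max}(\mathcal G)$.

For an $h\times4D$ standard real Gaussian matrix with $h\ge C_0D$, both $\sigma_{\max}/\sqrt h$ and $\sqrt h/\sigma_{\min}$ have 40th moments bounded by an absolute constant [26, Sec. 10]. Apply this to $\mathcal G$ and its row blocks. It follows that $\Xi_a$ has full column rank almost surely and $\mathrm E[\kappa_a^{20}]\le C$.

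Both $X_a$ and $Z_a$ equal $\sqrt2\,\Xi_a$ times an isometry. Hence
$$\|X_a\|,\|Z_a\|\le\frac{\sqrt2\kappa_a}{\sqrt M},\qquad\|X_a^+\|\le\kappa_a\sqrt M,\qquad\|\Omega_a\|_F\le\frac{C\kappa_a^2\sqrt D}{M}.$$

On sequences of matrices with the Frobenius norm, $\Lambda^t-\mathbf1\mathbf1^T/M$ has norm at most $(1-c)^t$ in $\ell_2$ and at most $2$ in $\ell_\infty$. By Riesz–Thorin interpolation, its $\ell_4$ norms have a bounded sum over $t$. Thus the numbers $\psi_a=M\|\Psi_a\|_F/\sqrt D$ satisfy $\sum_a\psi_a^4\le C\sum_a\kappa_a^8$.

Let a bar denote the maximum over a group and its neighbors. The formulas in step 1 give
$$\|B_{ab}\|_F\le\bar\kappa_a^2\bar\psi_a\sqrt D\quad(a\ne b),\qquad\|B_{aa}\|_F\le C\kappa_a^4\sqrt D.$$

Write $B=\sum_kb_ka_ka_k^T$. An interconnection has $b_k$ equal to minus an off-diagonal entry of $B$. A grounded component has $b_k$ equal to a row sum, which has at most $CD$ terms. Each row of $v$ in group $a$ has norm at most $\|X_a\|$. With the chosen scales $g_k$, we obtain
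$$\mathcal S:=\sum_k\Big(g_k+\frac{b_k^2}{g_k}\Big)\|a_k^Tv\|^2\le\frac{CD^{3/2}}{M}\sum_a\bar\kappa_a^{10}(1+\bar\psi_a^2)\le\frac{CD^{3/2}}{M}\sum_a\kappa_a^{20}.$$
Hence $\mathrm E[\mathcal S]\le CD^{3/2}$.

*3) Effect of the losses.* Set $\gamma_k=r(g_k-\jmath b_k)/(g_k+\jmath b_k)$. Substitution in (1) gives
$$\frac{|y_k-\jmath b_k|^2}{\Re y_k}=\frac{g_k+b_k^2/g_k}{Q}.$$
Let $v'=2(I+Y)^{-1}U$ and $\delta=D-\Re\,\mathrm{tr}(V'^H\Theta U)$. The resolvent identity gives
$$\delta=\tfrac12\Re\,\mathrm{tr}\big(v^H(Y-\jmath B)v'\big).$$
By (5),
$$\sum_k\Re y_k\|a_k^Tv'\|^2=D-\|\Theta U\|_F^2\le2\delta.$$
Cauchy–Schwarz now yields $\delta\le\frac12\sqrt{2\delta\mathcal S/Q}$, so $\delta\le\mathcal S/(2Q)$. Since $\rho_Q^2\ge1-2\delta/D$, the proposition follows. ∎

### C. Proof of Lemma 1

(a) Use the standard unitary dilation of a contraction.

(b) For direct sums, place the circuits side by side. For products, run them successively on disjoint sets of modes, swapping the useful outputs of each into the inputs of the next. For convex combinations, place a direct sum between a fixed splitter and a fixed combiner.

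(c) Every singular value in $[0,1]$ is the mean of two numbers of modulus one. Hence every tall contraction is the mean of two isometries, and (b) applies.

(d) Let $p$ be the least odd positive integer with $\sin\varphi\le\alpha$, where $\varphi=\pi/(2p)$. Then $p\le4/\alpha$. The case $p=1$ follows from (c). Otherwise, attenuate the circuit $G$ so that its block is $X\sin\varphi$, with $X$ an isometry. Let $\Pi_{\rm in}$ and $\Pi_{\rm out}$ project onto the useful modes.

For a unit input $x$, write $Gx=y\sin\varphi+u\cos\varphi$, where $y=Xx$, $\|u\|=1$, and $\Pi_{\rm out}u=0$. Since $X^HX=I$, we have $\Pi_{\rm in}G^Hy=x\sin\varphi$. Therefore $G(2\Pi_{\rm in}-I)G^H$ and $I-2\Pi_{\rm out}$ preserve the plane spanned by $y$ and $u$. They act on it as reflections about $Gx$ and $u$, so their product rotates it by $2\varphi$ toward $y$.

Applying this product $(p-1)/2$ times after $G$ maps $x$ to $y$. This uses $pL$ layers on the same modes. Now apply (c).

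(e) Pad $p$ to a power of two and split the matrix into two halves. Their polar decompositions give
$$\begin{bmatrix}X_1\\X_2\end{bmatrix}=(O_1\oplus O_2)\begin{bmatrix}(X_1^HX_1)^{1/2}\\(X_2^HX_2)^{1/2}\end{bmatrix}.$$
The last factor lies in $\mathcal K_{2b,b}$. Recursing on $O_1$ and $O_2$ gives a binary tree of fewer than $2p$ such factors.

(f) The mesh of [10] realizes all $d\times d$ unitaries with width $d$ and depth $O(d)$. Apply (c). ∎

### D. Proof of Proposition 2

By Lemma 1(c), it suffices to treat a $d\times d$ unitary $U$. Split the coordinates into $q$ blocks, each made of $m$ sub-blocks of size $b$. Let the $d\times b$ matrix $\Gamma_{i,u}$ embed sub-block $u\in\mathbb Z_m$ of block $i$. Let $P_i$ project onto block $i$, and let $\bar P_i=I-P_i$.

*1) An identity.* Fix an input block $i$ and an output block $j$, and set
$$U_{11}=\bar P_jU\bar P_i,\quad U_{12}=\bar P_jUP_i,\quad U_{21}=P_jU\bar P_i,\quad U_{22}=P_jUP_i.$$
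Given a shift $\sigma\in\mathbb Z_m$ and $b\times b$ unitaries $R_u$, let $S_u=\Gamma_{i,u}R_u\Gamma_{j,u+\sigma}^H$. For $0\le u<m$ and $0\le t<4m$, let $z_u(t)=e^{2\pi\jmath(2u+1)t/(4m)}$. Define
$$E_t=\bar P_i+\sum_u\overline{z_u(t)}\,\bar P_iU^HS_u^H,\qquad F_t=\bar P_j+\sum_uz_u(t)\,\bar P_jUS_u,$$
$$M_t=\bar P_jU\Big(\bar P_iU^H\bar P_j+\sum_uz_u(t)S_u\Big)U\bar P_i.$$

The matrix in parentheses maps block $j$ unitarily onto block $i$. It maps the complement of block $j$ contractively into the complement of block $i$. Thus $M_t$ is a $d'\times d'$ contraction once its prescribed zero rows and columns are deleted.

The frequencies $2u+1$ are distinct and odd. A sum of two of them is even and nonzero modulo $4m$. Averaging over $t$ therefore leaves only
$$\frac1{4m}\sum_tF_t^HM_tE_t=U_{11}U_{11}^HU_{11}+U_{12}(P_i-T)+(P_j-T')U_{21},$$
where
$$T=\sum_uS_uUP_iU^HS_u^H,\qquad T'=\sum_uS_u^HU^HP_jUS_u.$$
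Note that $0\preceq T\preceq P_i$ and $0\preceq T'\preceq P_j$. Unitarity gives $U_{11}U_{11}^H=\bar P_j-U_{12}U_{12}^H$ and $U_{12}^HU_{11}=-U_{22}^HU_{21}$. Hence
$$\frac1{4m}\sum_tF_t^HM_tE_t=U-U_{22}+U_{12}U_{22}^HU_{21}-U_{12}T-T'U_{21}.\tag{13}$$

*2) Choice of $R_u$.* Diagonalize
$$\Gamma_{j,u}^HUP_iU^H\Gamma_{j,u}=O_u\Sigma_uO_u^H,\qquad\Gamma_{i,u}^HU^HP_jU\Gamma_{i,u}=O_u'\Sigma_u'O_u'^H,$$
with eigenvalues in $[0,1]$ in decreasing order. Let $\mu_{ij}=\|P_jUP_i\|_F^2/(mb)$. The matrix $(\mu_{ij})$ is doubly stochastic, and
$$\sum_u\mathrm{tr}\,\Sigma_u=\sum_u\mathrm{tr}\,\Sigma_u'=mb\,\mu_{ij}.$$

Let $p=\min\{q,b\}$, and let $\Pi$ be the cyclic shift of $\mathbb C^b$ by $b/p$ positions. For $0\le l<p$, take $R_u=O_u'\Pi^lO_{u+\sigma}^H$.

Any diagonal $\Sigma$ with decreasing entries in $[0,1]$ satisfies
$$\frac1p\sum_l\Pi^l\Sigma\Pi^{-l}\preceq\Big(\frac{\mathrm{tr}\,\Sigma}{b}+\frac1q\Big)I.$$
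This is immediate if $p=b$. If $p=q$, each entry on the left averages one entry from each of $q$ consecutive chunks of $\Sigma$. Bound the first by $1$ and each later one by the mean of the preceding chunk.

Let $T_{ij}$ and $T_{ij}'$ be the averages of $T$ and $T'$ over $(\sigma,l)$. Applying the last inequality on each sub-block gives
$$T_{ij}\preceq(\mu_{ij}+1/q)P_i,\qquad T_{ij}'\preceq(\mu_{ij}+1/q)P_j.$$
Consequently,
$$\sum_{i,j}T_{ij}\preceq2I,\qquad\sum_{i,j}T_{ij}'\preceq2I.\tag{14}$$

*3) The averaged error.* Let $\Phi$ be the uniform average of (13) over $(i,j,\sigma,l)$. We bound the sum over $(i,j)$ of each error term. Below, $x$ and $y$ are unit vectors.

First, $\sum_{i,j}U_{22}=U$ has norm one.

Second, put $\tilde P_j=U^HP_jU$. Expanding the projections gives
$$\sum_{i,j}U_{12}U_{22}^HU_{21}=U\sum_{i,j}(I-\tilde P_j)P_i\tilde P_j(I-P_i)=U\Big(\sum_{i,j}\tilde P_jP_i\tilde P_jP_i-I\Big).$$
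This has norm at most $2$, because $\sum_{i,j}\|P_i\tilde P_jy\|\,\|\tilde P_jP_ix\|\le1$ by Cauchy–Schwarz.

Third, $\sum_{i,j}U_{12}T_{ij}=U\sum_{i,j}T_{ij}-\sum_{i,j}P_jUT_{ij}$. Using (14) and $T_{ij}^2\preceq T_{ij}$, we have
$$\Big|\sum_{i,j}y^HP_jUT_{ij}x\Big|\le\Big(\sum_{i,j}\|P_iU^HP_jy\|^2\Big)^{1/2}\Big(\sum_{i,j}\|T_{ij}x\|^2\Big)^{1/2}\le\sqrt2.$$
So the third sum has norm at most $2+\sqrt2$. The same argument, applied to the adjoint, bounds $\sum_{i,j}T_{ij}'U_{21}$. Altogether,
$$\|U-\Phi\|\le\frac{7+2\sqrt2}{q^2}\le\theta:=\frac{10}{q^2}.$$

*4) Realization.* Fix $(i,j,\sigma,l)$. The map $x\mapsto(E_tx/\sqrt{4m})_t$ is implemented in two stages. The first keeps $\bar P_ix$ and applies a $d'\times b$ contraction to each of the $m$ sub-blocks of block $i$. The second is a fixed Fourier isometry that assigns these $m+1$ vectors to distinct frequencies. This map has cost $(Cm(W+W'),L')$. The same holds for $F_t$.

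Place $\bigoplus_t\alpha M_t$ between the first map and the adjoint of the second. This realizes $\alpha$ times (13) at cost $(Cm(W+W'),L+2L')$. There are at most $q^3m$ tuples $(i,j,\sigma,l)$, so $\alpha\Phi$ has cost $(Cq^3m^2(W+W'),L+2L')$. No fixed part depends on $U$.

Finally, partition $U-\Phi$ into four blocks of size $d/2\le d'$. Write $U-\Phi=\Delta_1+\Delta_2$, where $\Delta_1$ contains the diagonal blocks and $\Delta_2$ the off-diagonal ones. Every block has norm at most $\theta$. Thus $\alpha\Delta_1/\theta$ and $\alpha\Delta_2/\theta$ each have cost $(2W,L)$. Combining $\alpha\Phi$ with these two matrices, with fixed weights $(1,\theta,\theta)/(1+2\theta)$, gives exactly $\alpha U/(1+2\theta)$. ∎

### E. Proof of Lemma 2

Let $h=d^2$ and pad $N$ to $N=ph$. By Lemma 1(d), it suffices to realize a fixed constant multiple of every $N\times d$ isometry $X$. Let $F$ be the unitary Fourier matrix, and let $Z_1,Z_2$ be diagonal with independent uniform phases.

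Let $x_a$ be the rows of $FZ_1X$. Each $\|x_a\|^2$ is a positive semidefinite quadratic form in the phases, with trace $d/N$. Hence $\mathrm E\|x_a\|^4\le2d^2/N^2$.

Split $FZ_2FZ_1X$ into $h\times d$ blocks $X_1,\dots,X_p$. For a rank-$h$ projection $\Pi_l$ with constant diagonal $h/N$,
$$X_l^HX_l=\frac hNI+\sum_{a\ne b}\bar z_az_b[\Pi_l]_{ab}\,x_a^Hx_b,$$
where the $z_a$ are the entries of $Z_2$. The monomials $\bar z_az_b$ are orthonormal. The last sum therefore has expected squared Frobenius norm at most $2hd^2/N^2$. Thus $\mathrm E\|X_l\|^2\le(1+\sqrt2)/p$, and some choice of phases gives $\sum_l\|X_l\|^2\le3$.

Set $\sigma_l=\|X_l\|/\sqrt3$, so that $\|\sigma\|\le1$. Interpreting a normalized zero block as zero, we have
$$\frac{X}{\sqrt3}=Z_1^HF^HZ_2^HF^H\Big(\bigoplus_l\frac{X_l}{\|X_l\|}\Big)(\sigma\otimes I_d).$$

Kashin's theorem [23] gives an absolute constant $\kappa$ and a fixed real $p\times2p$ matrix $A$ with orthonormal rows such that every $\sigma\in\mathbb R^p$ with $\|\sigma\|\le1$ satisfies
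$$\sigma/\kappa=A\,\mathrm{diag}(\xi)\,\mathbf1/\sqrt{2p}\quad\text{for some }\xi\in[-1,1]^{2p}.$$
Hence $(\sigma/\kappa)\otimes I_d$ has cost $(Cpd,C)$. The direct sum has cost $(pW,L)$, and $W\ge h$. Thus $X/(\sqrt3\kappa)$ has cost $(CpW,L+C)$, and Lemma 1(d) completes the proof. ∎
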